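\documentclass[aps,prd,preprint,eqsecnum]{revtex4-2}
\usepackage{amsmath,bm}
\newcommand{\spect}[3]{{}^{#1}\!#2_{#3}}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\ph}{\hat{\bf p}}
\newcommand{\kh}{\hat{\bf k}}
\newcommand{\ep}{\bm{\epsilon}}
\newcommand{\cL}{{\cal L}}
\allowdisplaybreaks

\begin{document}
\title{One-loop two-photon decay rates of heavy quarkonia\\ to all orders in the quark velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The order-$\alpha_s$ short-distance amplitudes for the two-photon decays of heavy quarkonia are obtained in closed form with their exact dependence on the quark velocity $v$. The results cover the $\spect{1}{S}{0}$, $\spect{3}{P}{0}$, $\spect{3}{P}{2}$, $\spect{1}{D}{2}$, and $\spect{3}{F}{2}$ states and every photon helicity, and they give the coefficients of the quark-antiquark operators of nonrelativistic QCD at all relative orders $\alpha_s v^{2n}$. Earlier calculations reached $n=1$ for the $S$ state and $n=0$ for the $P$ and $D$ states, and their results are recovered. The radiative and relativistic corrections do not factorize: at $v^2=1/4$, the one-loop correction to the ratio of the $\spect{3}{P}{2}$ and $\spect{3}{P}{0}$ amplitudes is 31\% smaller than its nonrelativistic value.
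\end{abstract}
\maketitle

\section{INTRODUCTION}

The two-photon widths of heavy quarkonia receive large corrections both from the motion of the quarks and from the exchange of hard gluons. Gupta, Johnson, and Repko \cite{gjr} treated the first effect for the $\spect{1}{S}{0}$, $\spect{3}{P}{0}$, and $\spect{3}{P}{2}$ states by keeping the full momentum dependence of the lowest-order annihilation amplitude, and related results are found in Refs.~\cite{li,ackleh}. When the second effect is added to such a calculation \cite{models}, it is customary to multiply the rate by the one-loop factor for quarks at rest \cite{harris,barb}.

Nonrelativistic QCD (NRQCD) \cite{bbl} organizes the two effects in a double expansion in $\alpha_s$ and the velocity $v$. At order $\alpha_s^0$, the relativistic terms are well known \cite{bp,resum,mawang,bmv}. At leading order in $v$, two-loop results are available for the $S$ \cite{twoloop}, $P$ \cite{sang}, and $D$ \cite{yang} states. To our knowledge, however, the only mixed term that has been calculated is the $\alpha_s v^2$ term for the $\spect{1}{S}{0}$ state \cite{jia,guo}.

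We shall obtain the whole series of mixed terms $\alpha_s v^{2n}$ for the quark-antiquark operators, in closed form, for every state with $J\le 2$ that can decay into two photons. The idea of a one-loop matching to all orders in $v$ is due to Bodwin, Chung, Lee, and Yu \cite{bcly}, who carried it out for the electromagnetic current. The two-photon problem involves, in addition, box diagrams and their projection on partial waves. Our input is the one-loop Compton amplitude, which was calculated by Milton, Tsai, and DeRaad \cite{milton} and confirmed by Denner and Dittmaier \cite{dd}.

Section~II gives the short-distance annihilation amplitude, and Sec.~III its partial waves. The velocity expansions are compared with earlier work in Sec.~IV, some properties of the unexpanded amplitudes are derived in Sec.~V, and the scope of the results is discussed in Sec.~VI.

\section{Quark-Antiquark Annihilation at One Loop}

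Consider a color-singlet pair of on-shell quarks with momenta $\pm{\bf p}$, which annihilates into photons of four-momenta $k_{1,2}=E(1,\pm\kh)$. We set the pole mass $m$ equal to 1, except where it is displayed, and write
\begin{gather}
v=|{\bf p}|=\sinh y,\qquad E=\cosh y,\qquad \beta=\tanh y,\qquad z=\ph\cdot\kh,\nonumber\\
t=4E^2,\qquad t_m=t-4,\qquad q=t\beta,\qquad q^2=t\,t_m .
\end{gather}
The angular dependence is conveniently expressed through
\begin{equation}
w=2E^2(1-\beta z),\quad \bar w=t-w,\quad x=w-1,\quad
\rho=tw-t-w^2=\tfrac14q^2(1-z^2).
\end{equation}

Let $\lambda=0,2$ be the magnitude of the difference of the photon helicities, and let $\Delta=\frac12(k_2-k_1)$. Apart from a factor $8\pi\alpha e_Q^2$, the color factor, and a phase, the amplitudes have the form
\begin{align}
\lambda=0:&\qquad \bar u'\left[\tfrac12(f_1-\nu f_2\gamma_5)+f_3\,\gamma\cdot\Delta\right]u,\nonumber\\
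\lambda=2:&\qquad \bar u'\left[f_4+\gamma\cdot\Delta\,(f_5+\nu f_6\gamma_5)\right]u,
\label{dirac}
\end{align}
where $u$ and $\bar u'$ are the quark and antiquark spinors, $\nu=\pm1$ distinguishes the two photon states of given $\lambda$, and the $f_i$ depend on $w$ and $t$.

We omit a common factor $\sqrt2$ from the spinor products. For the singlet, the only one that contributes is $\bar u'\gamma_5u=2E$. For a triplet with spin vector $\ep$, and with $\ep_\perp=\ep-(\ep\cdot\ph)\ph$,
\begin{equation}
\bar u'u=-2\,\ep\cdot{\bf p},\qquad
\bar u'\bm{\gamma}u=2[E\ep_\perp+(\ep\cdot\ph)\ph],\qquad
\bar u'\bm{\gamma}\gamma_5u=\pm2i\,{\bf p}\times\ep,
\end{equation}
where the last sign merely fixes the labeling by $\nu$. On dividing (\ref{dirac}) by $E$, we obtain, up to phases,
\begin{align}
{\cal M}_{\rm singlet}&=H_S,\nonumber\\
{\cal M}_{\lambda=0}&=\beta\,[H_L\,\ep\cdot\ph+EH_T\,\ep_\perp\cdot\kh],\label{pauli}\\
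{\cal M}_{\lambda=2}&=2\beta\,[H_U\,\ep\cdot\ph-(E/\beta)f_5\,\ep_\perp\cdot\kh+iEf_6\,\ep\cdot(\kh\times\ph)],\nonumber
\end{align}
with
\begin{gather}
H_S=f_2,\qquad H_L=f_1-2zf_3/\beta,\qquad H_T=-2f_3/\beta,\nonumber\\
H_U=f_4-zf_5/\beta,\qquad H_W=f_4-f_6 .\label{Hdef}
\end{gather}
The last line of (\ref{pauli}) refers to angular momentum $+2$ along $\kh$. Only the five functions (\ref{Hdef}) will be needed, and their Born values are
\begin{equation}
H_S^{(0)}=H_L^{(0)}=H_W^{(0)}=T,\quad H_U^{(0)}=\tfrac12(1-z^2)T,\quad H_T^{(0)}=0,\quad
T=\frac1w+\frac1{\bar w}.\label{born}
\end{equation}

At order $\alpha_s$, a single gluon begins and ends on the quark line. The correction is therefore that of quantum electrodynamics, with $\alpha/2\pi$ replaced by
\begin{equation}
\kappa=C_F\alpha_s/2\pi,\qquad C_F=4/3 .
\end{equation}
Part of this correction belongs to the bound state, and it is removed in Appendix~A by the standard NRQCD matching, with the $\overline{\rm MS}$ factorization scale $\mu$. To state the remainder, we introduce
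\begin{align}
\ell&=\ln(2\cosh y),\qquad c_0=\tfrac14\pi^2-y^2,\nonumber\\
\Lambda(y)&=\int_0^y d\zeta\,\ln(2\cosh\zeta)=\tfrac12y^2+\tfrac1{24}\pi^2+\tfrac12\Li(-e^{-2y}),\nonumber\\
g_1(y)&=4\int_0^y d\zeta\,\zeta\coth\zeta=2y^2+2\Li(1-e^{-2y}),\label{funcs}\\
g_2(y)&=8\int_0^y \frac{\zeta\,d\zeta}{\sinh2\zeta}=g_1-4y\ell+4\Lambda,\nonumber
\end{align}
and the angle-dependent functions
\begin{gather}
c=\tfrac16\pi^2-\Li(-x),\qquad \omega=c-c_0,\qquad d=\frac4q\,[y(\ln w-\ell)+\Lambda],\nonumber\\
\psi=\left(\frac2w-\frac1x\right)\ln w+\frac{2c}{w^2}.
\end{gather}

The short-distance amplitudes are then
\begin{align}
H_i&=(1+\kappa S_0)H_i^{(0)}+\kappa[h_i(w)+h_i(\bar w)],\qquad i=S,L,U,W,\nonumber\\
H_T&=-(2\kappa/\beta)[h_T(w)-h_T(\bar w)],\label{hard}
\end{align}
where $w\to\bar w$ means $z\to-z$,
\begin{equation}
S_0=-2-g_1\coth2y+2(2y\coth2y-1)\ln(\mu/m),\label{S0}
\end{equation}
and
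\begin{align}
h_S={}&\psi+\frac1w\,[2\ln w-1-(t-2)d],\label{hS}\\
h_L={}&h_S+\frac{1-z^2}{w}+\frac4{t_m}\left(\psi-\frac{2c_0}{t}\right),\label{hL}\\
h_T={}&\frac1{2w}+\frac{\ln w}{xw}+\frac1\rho\left[\frac{t-(t-2)w}{w^2}\,c-\beta zc_0+\frac{t_m}{2}\,d\right],\label{hT}\\
2h_W={}&\frac1w-\frac1x-\frac{4y}q+\left(\frac4w+\frac1{x^2}\right)\ln w+2(t+2w-5)\frac\omega\rho\nonumber\\
&+\left[\frac{2t(t-2)}w-(t-3)(t+2w)\right]\frac d\rho,\label{hW}\\
2h_U={}&-\frac{z^2}w+\frac{1-x}{t_mx}+\left[\frac1x-\frac{(1-x)^3}{t_mx^2w}\right]\ln w
+2\left[\frac1{t_m}+\frac{w-2}\rho\right]\omega\nonumber\\
&+\left[\frac{4(t-2)}{t_mw}-\frac t{t_m}-\frac{t_mw}\rho\right]d .\label{hU}
\end{align}

Now let the quarkonium have the radial wave function $\phi(p)$, with $\int dp\,p^2|\phi|^2=1$. We multiply (\ref{pauli}) by the spin-angle function of the state, normalized to unit mean square, and average over $\ph$. This defines a kernel $K_\lambda(v)$. With nonrelativistic normalization of the states, the annihilation amplitude is $4\pi\alpha e_Q^2{\cal M}/(\sqrt2E)$, so that the two-photon phase space and the color factor lead to
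\begin{equation}
\Gamma(\gamma\gamma)=\frac{6\alpha^2e_Q^4}{(2J+1)\pi m^2}\sum_{\lambda=0,2}
\left|\int_0^\infty dp\,p^2\phi(p)\,K_\lambda(p/m)\right|^2 .\label{width}
\end{equation}
For $\kappa=0$, this is the treatment of Ref.~\cite{gjr} with the photon energy put equal to the quark energy.

The meaning of (\ref{width}) in NRQCD is the same as in Refs.~\cite{resum,bcly}. For orbital angular momentum $L$, the kernel is expanded in the powers $v^{L+2n}$, and each moment of $\phi$ stands for the renormalized matrix element of the quark-antiquark operator with $L+2n$ derivatives. Thus $K_\lambda$ is the generating function of the short-distance coefficients, and it does not depend on a potential model.

\section{$S$, $P$, and $D$ State Decay Amplitudes}

The angular average can be written as
\begin{equation}
\langle f\rangle=\frac1q\int dw\,f,
\end{equation}
where all integrals over $w$ run between $w_\pm=1+e^{\pm2y}$. The terms with $w$ and $\bar w$ in (\ref{hard}) contribute equally to each average below. The moments $A_n$, $L_n$, $O_n$, $\hat O_n$, $D_n$, and $M_n$ that arise are evaluated in Appendix~B. For the Born terms we need
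\begin{gather}
Z_0=\langle T\rangle=\frac{4y}q,\qquad N_W=\int dw\,\rho T=t(q-4y),\nonumber\\
N_U=\int dw\,\rho H_U^{(0)}=\frac{tq}3-\frac{2N_W}{t_m},\qquad
Z_2=\langle(z^2-\tfrac13)T\rangle=\frac23Z_0-\frac{4N_W}{q^3}.
\end{gather}
We define the relative correction $R$ to a kernel by $K=K^{(0)}(1+\kappa R)$.

\subsection{$\spect{1}{S}{0}$ decay}

Here $K=\langle H_S\rangle$. The logarithms and dilogarithms cancel in
\begin{equation}
\int dw\,\psi=2L_{-1}-M_1+2\hat O_{-2}=2\beta\left(y^2+\tfrac14\pi^2\right),\label{intpsi}
\end{equation}
while the rest of (\ref{hS}) gives
\begin{equation}
2L_{-1}-A_{-1}-(t-2)D_{-1}=2y\,(2\ell-1-4\Lambda\coth2y),
\end{equation}
since $(t-2)/q=\coth2y$. The last bracket combines with $S_0$ to form
\begin{align}
S_1&=S_0+2\ell-1-4\Lambda\coth2y\nonumber\\
&=-3-g_2\coth2y+2(2y\coth2y-1)\ln(\mu/2E).
\end{align}
Therefore $K^{(0)}=Z_0$, and
\begin{equation}
R(\spect{1}{S}{0})=\frac\beta y\left(y^2+\frac{\pi^2}4\right)-3-g_2\coth2y
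+2(2y\coth2y-1)\ln\frac{\mu}{2E}.\label{RS}
\end{equation}

\subsection{$\spect{3}{P}{0}$ decay}

For this state $\ep=\ph$, so that $K=\beta\langle H_L\rangle$ and $K^{(0)}=\beta Z_0$. From (\ref{hL}) and (\ref{intpsi}),
\begin{equation}
2\int dw\,(h_L-h_S)=\frac{4N_W}{q^2}+\frac{32\beta y^2}{t_m}.
\end{equation}
Division by $qZ_0=4y$ shows that the scalar and pseudoscalar corrections differ by an elementary function:
\begin{equation}
R(\spect{3}{P}{0})=R(\spect{1}{S}{0})+\frac{\coth y}{y}-\frac1{\sinh^2y}+\frac{4y}{\sinh2y}.\label{RP0}
\end{equation}

\subsection{$\spect{3}{P}{2}$ and $\spect{3}{F}{2}$ decays}

The $\spect{3}{P}{2}$ state has $\epsilon_i=\sqrt3\,\xi_{ij}\hat p_j$, where $\xi$ is a symmetric traceless unit tensor. The parts of $\ep$ parallel and perpendicular to $\ph$ have mean squares $2/5$ and $3/5$, and the $\spect{3}{F}{2}$ state is their orthogonal combination. If the two parts contribute $K^\parallel_\lambda$ and $K^\perp_\lambda$, then
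\begin{equation}
K_\lambda(\spect{3}{P}{2})=K_\lambda^\parallel+K_\lambda^\perp,\qquad
K_\lambda(\spect{3}{F}{2})=\sqrt{\tfrac32}\,K_\lambda^\parallel-\sqrt{\tfrac23}\,K_\lambda^\perp .\label{PF}
\end{equation}

For $\lambda=2$, take $\kh$ along the third axis, $\ph$ in the 1-3 plane, and $\xi_{ij}=e_ie_j$ with ${\bf e}=(1,i,0)/\sqrt2$. The products $\ep\cdot\ph$, $\ep_\perp\cdot\kh$, and $\ep\cdot(\kh\times\ph)$ are equal to $\frac12\sqrt3(1-z^2)$ times $1$, $-z$, and $i$. Since $zf_5/\beta-f_6=H_W-H_U$, we find
\begin{align}
K_2^\parallel&=\sqrt3\beta\langle(1-z^2)H_U\rangle
=\frac{4\sqrt3\beta}{q^3}\,[(1+\kappa S_0)N_U+\kappa I_U],\nonumber\\
K_2^\perp&=\frac{4\sqrt3v}{q^3}\,[(1+\kappa S_0)(N_W-N_U)+\kappa(I_W-I_U)],\label{K2}
\end{align}
where $I_{W,U}=2\int dw\,\rho\,h_{W,U}$. The weight $\rho$ removes the denominators $\rho$ from (\ref{hW}) and (\ref{hU}), and partial fractions give
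\begin{align}
I_W={}&q-2(t-2)y-\tfrac23q^2y+(4t-1)L_0-4L_1-4tL_{-1}+(t-2)M_1-M_2\nonumber\\
&+2(t-5)O_0+4O_1+2t(t-2)D_{-1}-(t-3)(tD_0+2D_1),\\
I_U={}&2ty-\tfrac13tq+(t-1)L_0-L_1-M_1+2O_1-4O_0-t_mD_1\nonumber\\
&+\frac1{t_m}\Big[(8t-4)y-\tfrac12(3t+2)q-L_2+(t+4)L_1-(5t+3)L_0\nonumber\\
&\qquad+8tL_{-1}-(t+2)M_1+M_2+2(tO_1-tO_0-O_2)\nonumber\\
&\qquad+4(t-2)(tD_0-tD_{-1}-D_1)-t(tD_1-tD_0-D_2)\Big].
\end{align}
With the moments inserted, these become
\begin{align}
I_W={}&\ell\,[(6-t)q-8ty]+8\Lambda\left[3-t+\frac{2t(t-2)y}q\right]+\frac{4t(14-5t)y^2}q\nonumber\\
&+\tfrac13t(13t-10)y-\tfrac12(t+12)q,\label{IW}\\
t_mI_U={}&\ell\left[16ty-\tfrac19(t^2-4t+84)q\right]
+8\Lambda\left[\tfrac13(t^2+3t-14)-\frac{4t(t-2)y}q\right]\nonumber\\
&+\frac{8t(t-2)(t+18)y^2}{3q}+\tfrac19t(13t^2-170t+144)y\nonumber\\
&-\tfrac1{54}(43t^2-142t-504)q .\label{IU}
\end{align}
In particular, the correction to the dominant $\spect{3}{P}{2}$ amplitude is
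\begin{equation}
R_2(\spect{3}{P}{2})=S_0+\frac{EI_W-(E-1)I_U}{EN_W-(E-1)N_U}.\label{RP2}
\end{equation}

For $\lambda=0$, we have $\xi_{ij}=\sqrt{3/2}\,(\hat k_i\hat k_j-\frac13\delta_{ij})$, and hence
\begin{equation}
K_0^\parallel=\frac{3\beta}{\sqrt2}\langle(z^2-\tfrac13)H_L\rangle,\qquad
K_0^\perp=\frac{3v}{\sqrt2}\langle z(1-z^2)H_T\rangle .
\end{equation}
We use $z^2-\frac13=\frac23-4\rho/q^2$ and $z=(t-2w)/q$, and denote the integrals of $(\rho/w)\ln w$ and $(\rho/x)\ln w$ by
\begin{equation}
P_w=tL_0-tL_{-1}-L_1,\qquad P_x=(t-1)L_0-L_1-M_1 .
\end{equation}
One trilogarithmic function $\Xi=O_{-1}$, given by (\ref{Xi}), now appears:
\begin{align}
F\equiv\int dw\,\rho\psi={}&2P_w-P_x+2(t\hat O_{-1}-t\hat O_{-2}-\hat O_0)\nonumber\\
={}&2t\,\Xi-8qy^2+(12-8t)\Lambda+\tfrac12(t+6)q\ell\nonumber\\
&+\tfrac12t(t+8)y-\tfrac34(t+4)q+4c_0(ty-q).\label{F}
\end{align}
The remaining terms in (\ref{hS}) and (\ref{hL}) then yield $2\int dw\,\rho\,h_{S,L}=(S_1-S_0)N_W+I_{S,L}$, with
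\begin{align}
I_S&=2F-\frac tq\,[q-2(t-2)y][3q-2(t+2)y],\nonumber\\
I_L&=I_S+2N_U+\frac{8F}{t_m}-\frac83c_0q .\label{ISL}
\end{align}
Similarly, the integral $I_T=\int dw\,(t-2w)\rho\,h_T$ is
\begin{align}
I_T={}&\tfrac14tN_W-\tfrac16q^3+(t-2)P_x-tP_w+t^2(\hat O_{-2}-\hat O_{-1})+2(t-2)\hat O_0\nonumber\\
&-\tfrac13t_mqc_0+\tfrac12t_m(tD_0-2D_1)\nonumber\\
={}&-t^2\Xi+(6-4t)q\ell+(6t^2-20t+24)\Lambda+(6t-4)qy^2+t(8-6t)y\nonumber\\
&+\tfrac1{12}(t^2+62t-72)q+c_0\left[\tfrac83(t-1)q-2t^2y\right].\label{IT}
\end{align}
The helicity-zero kernels are thus
\begin{align}
K_0^\parallel&=\frac{3\beta}{\sqrt2}\left\{(1+\kappa S_1)Z_2
+\kappa\left[\frac23Z_0\big(R(\spect{3}{P}{0})-S_1\big)-\frac{4I_L}{q^3}\right]\right\},\nonumber\\
K_0^\perp&=-24\sqrt2\,\kappa\,\frac{EI_T}{q^4}.\label{K0}
\end{align}

\subsection{$\spect{1}{D}{2}$ decay}

A singlet has no $\lambda=2$ amplitude, and $K=\frac32\sqrt5\,\langle(z^2-\frac13)H_S\rangle$. The required integrals have already been found, and they give $K^{(0)}=\frac32\sqrt5\,Z_2$ and
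\begin{equation}
R(\spect{1}{D}{2})=S_1+\frac1{Z_2}\left[\frac8{3t}\left(y^2+\frac{\pi^2}4\right)-\frac{4I_S}{q^3}\right].\label{RD}
\end{equation}

\section{Velocity Expansion of the Photonic Widths}

The widths follow from (\ref{width}) and the kernels of Sec.~III, and any individual short-distance coefficient is obtained by a Taylor expansion in $v=\sinh y$. With $\cL=\ln(\mu/2m)$, the constituent functions begin as
\begin{align}
S_0={}&-4-\left(\tfrac{26}9-\tfrac83\ln\tfrac\mu m\right)v^2+\left(\tfrac{104}{75}-\tfrac85\ln\tfrac\mu m\right)v^4+\cdots,\nonumber\\
S_1={}&-5-\left(\tfrac{20}9-\tfrac83\cL\right)v^2+\left(\tfrac{44}{75}-\tfrac85\cL\right)v^4+\cdots,\nonumber\\
N_W/q={}&\tfrac83v^2+\tfrac8{15}v^4-\tfrac{32}{105}v^6+\cdots,\qquad N_U/q=\tfrac{16}{15}v^2+\cdots,\nonumber\\
I_W/q={}&\left(\tfrac{376}{45}+\tfrac{64}{45}\ell\right)v^4-\left(\tfrac{1192}{315}+\tfrac{128}{63}\ell\right)v^6+\cdots,\nonumber\\
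I_U/q={}&\left(\tfrac{64}{21}+\tfrac{128}{315}\ell\right)v^4+\cdots,\label{series}\\
F/q={}&c_0\left(\tfrac43v^2-\tfrac8{15}v^4+\tfrac{32}{105}v^6\right)+\tfrac{32}{15}(1+\ln2)v^4
-\left(\tfrac{272}{315}+\tfrac{64}{35}\ln2\right)v^6+\cdots,\nonumber\\
I_T/q={}&-\left(\tfrac{16}{15}+\tfrac25\pi^2-\tfrac{32}5\ln2\right)v^4
+\left(\tfrac83+\tfrac4{35}\pi^2-\tfrac{512}{105}\ln2\right)v^6+\cdots,\nonumber
\end{align}
where $\ell=\ln2+\frac12v^2+\cdots$ and $c_0=\frac14\pi^2-v^2+\frac13v^4+\cdots$. Consequently,
\begin{align}
R(\spect{1}{S}{0})={}&\frac{\pi^2}4-5-\left(\frac{11}9+\frac{\pi^2}{12}-\frac83\cL\right)v^2\nonumber\\
&-\left(\frac2{25}-\frac{11\pi^2}{180}+\frac85\cL\right)v^4+O(v^6),\label{eS}\\
R(\spect{3}{P}{0})={}&\frac{\pi^2}4-\frac73-\left(\frac{119}{45}+\frac{\pi^2}{12}-\frac83\cL\right)v^2\nonumber\\
&+\left(\frac{4862}{4725}+\frac{11\pi^2}{180}-\frac85\cL\right)v^4+O(v^6),\label{eP0}\\
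R_2(\spect{3}{P}{2})={}&-4+\left(\frac{11}{45}+\frac{16}5\ln2+\frac83\cL\right)v^2\nonumber\\
&-\left(\frac{59}{175}+\frac{256}{105}\ln2+\frac85\cL\right)v^4+O(v^6),\label{eP2}\\
R(\spect{1}{D}{2})={}&\frac{3\pi^2}4-12\ln2-2
-\left(\frac{59}{63}+\frac{9\pi^2}{28}-\frac{60}7\ln2-\frac83\cL\right)v^2+O(v^4).\label{eD}
\end{align}
The Born term of the $\lambda=0$ tensor amplitude is suppressed by $v^2$, and so we give the kernel itself:
\begin{align}
K_0(\spect{3}{P}{2})=\frac{2\sqrt2}3\beta\bigg\{&\frac{v^2}5+\kappa\left(\frac{3\pi^2}8-6\ln2+1\right)\nonumber\\
&-\kappa\left(\frac{16}5+\frac{21\pi^2}{80}-\frac{33}5\ln2\right)v^2+O(v^4)\bigg\}.\label{eP20}
\end{align}

Six of the one-loop coefficients above have been calculated previously, and none of them was used as input. The leading terms of (\ref{eS}), (\ref{eP0}), and (\ref{eP2}) are those of Refs.~\cite{harris,barb}. The leading term of (\ref{eD}) agrees with Eq.~(17) of Ref.~\cite{yang}, and the leading one-loop term of (\ref{eP20}) with Eq.~(8a) of Ref.~\cite{sang}. Finally, since $Z_0^2=1-\frac43v^2+\cdots$, the coefficient of $v^2$ in $|K(\spect{1}{S}{0})|^2$ is
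\begin{equation}
-\frac43+\frac{\alpha_s}{27\pi}\left(196-15\pi^2+96\ln\frac{\mu}{2m}\right),
\end{equation}
in agreement with Eq.~(37d) of Ref.~\cite{guo}. The other one-loop terms in (\ref{eS})--(\ref{eP20}), and their continuation to all orders in $v$, are to our knowledge new.

\section{Properties of the Unexpanded Amplitudes}

The closed forms allow three conclusions which a finite number of terms would not establish.

First, the velocity expansion of each kernel converges for $v<1$. Indeed, the functions (\ref{funcs}) and (\ref{Xi}) are analytic in the strip $|{\rm Im}\,y|<\pi/2$. The only denominators in the kernels are powers of $\sinh y$ and $\cosh y$, which vanish within the strip only at $y=0$, and (\ref{series}) shows that this singularity is removable. The function $v=\sinh y$ maps the strip conformally onto the plane cut along the imaginary axis for $|v|\ge1$, and this region contains the open unit disk.

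Second, the motion of the quarks always strengthens the negative correction to the pseudoscalar kernel, in the sense that
\begin{equation}
R(\spect{1}{S}{0})<\frac{\pi^2}4-5\qquad\text{for all }v>0\text{ and }\mu\le2m/\sqrt e .\label{bound}
\end{equation}
To prove this, note that $2y\coth2y-1=\beta y+(y\coth y-1)>\beta y$, while $\ln(\mu/2E)<-\frac12$. The last term of (\ref{RS}) therefore outweighs the term $\beta y$. Next, $g_2'=8y/\sinh2y>4/\cosh^22y$, and integration from $0$ gives $g_2\coth2y>2$. Together with $\beta<y$, these inequalities imply (\ref{bound}).

Third, the coefficient of $\ln\mu$ is the same in every $R$, so that differences of the corrections are independent of $\mu$ at all velocities. For the two $P$ states,
\begin{equation}
R_2(\spect{3}{P}{2})-R(\spect{3}{P}{0})=-\left(\frac{\pi^2}4+\frac53\right)
+\left(\frac{26}9+\frac{\pi^2}{12}+\frac{16}5\ln2\right)v^2+\cdots,
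\end{equation}
which is $-4.13+5.93v^2-3.66v^4+\cdots$.

Table~\ref{tab} gives the unexpanded corrections at $v^2=1/4$, a value typical of charmonium. Evaluating the kernels at a single velocity corresponds to the potential-model relation $\langle v^{2n}\rangle=\langle v^2\rangle^n$ among the matrix elements \cite{bkl}, and we use it only to illustrate the size of the new terms. At $\mu=m$, the $\spect{3}{P}{0}$ correction changes sign, while the $\spect{3}{P}{2}$ correction hardly changes. Their scale-independent difference falls in magnitude from 4.13 to 2.84. This shift raises the $\chi_{c2}$ to $\chi_{c0}$ ratio, whose nonrelativistic one-loop value lies well below the measured one \cite{sang}.

\section{Discussion}

We have determined the one-loop two-photon kernels of the quarkonium states with $J\le2$ at arbitrary quark velocity. The results go beyond the earlier ones in three ways:
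\begin{enumerate}
\item The full momentum dependence, which Ref.~\cite{gjr} retained in the Born amplitude, is retained here in the radiative correction as well. Table~\ref{tab} shows that the constant factors used in Ref.~\cite{models} are a poor approximation for the $J=0$ kernels.
\item For the $\spect{1}{S}{0}$ state, the $\alpha_sv^2$ result of Refs.~\cite{jia,guo} is extended to all orders in $v$ by the single formula (\ref{RS}).
\item For the $P$ and $D$ states, the one-loop results of Refs.~\cite{barb,sang,yang}, which hold at leading order in $v$, are extended to all orders in each helicity channel.
\end{enumerate}

As in Ref.~\cite{bcly}, matching with a quark-antiquark state does not determine the coefficients of operators that contain the gluon field strength. A chromoelectric operator already enters the $P$-state widths at relative order $v^2$ \cite{mawang,bmv}. Its one-loop coefficient, which would be needed for the complete $\alpha_sv^2$ width, is not obtained here. A comparison with experiment would also require the long-distance matrix elements and the two-loop terms \cite{twoloop,sang,yang}, and we have not attempted one.

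The two-gluon widths are not treated, since at this order they involve non-Abelian diagrams and real emission and no longer follow from the photonic widths by a color factor. The kernels do apply to positronium, with $\kappa=\alpha/2\pi$.

\appendix
\section{One-Loop Amplitudes and Their Short-Distance Parts}

We use the six independent Compton helicity amplitudes $M(\sigma\nu\sigma'\nu')$ in Eqs.~(2.7) and (3.2) of Ref.~\cite{dd}, divided by $8\pi\alpha$. Here $\sigma,\sigma'$ are the fermion helicities and $\nu,\nu'$ the photon helicities. The amplitudes are renormalized on shell and regulated by a small gauge-boson mass $m_g$. Their variables are related to ours by
\begin{equation}
s=1-w,\qquad u=1-\bar w,\qquad a\equiv s-1,\qquad r^2\equiv1-su=-\rho,
\end{equation}
with the same $t$, and $z/\beta=(s-u)/t_m$.

The photon polarizations enter (\ref{dirac}) through covariant factors of unit modulus in both channels, with $\nu'=-\nu$ for $\lambda=0$ and $\nu'=\nu$ for $\lambda=2$. In the Compton center-of-mass frame, the matrices $1$, $\gamma_5$, $\gamma\cdot\Delta$, and $\gamma\cdot\Delta\,\gamma_5$ have the matrix elements $(r/a)(2,0,a,a)$ for $\sigma=\sigma'=+$, and $(\sqrt{-t}/a)(s+1,a,a,0)$ for $\sigma=-\sigma'=+$. Hence
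\begin{align}
X_1\equiv(a/r)M({+}{+}{+}{+})&=2f_4+a(f_5+f_6),\nonumber\\
X_2\equiv(a/r)M({+}{-}{+}{-})&=2f_4+a(f_5-f_6),\nonumber\\
X_3\equiv(a/\sqrt{-t})M({+}{-}{-}{-})&=(s+1)f_4+af_5,\nonumber\\
Y_1\equiv(a/\sqrt{-t})M({+}{-}{-}{+})&=\tfrac12(s+1)f_1+\tfrac12af_2+af_3,\\
Y_2\equiv(a/r)M({+}{+}{+}{-})&=f_1+af_3,\nonumber\\
Y_3\equiv(a/\sqrt{-t})M({+}{+}{-}{-})&=\tfrac12(s+1)f_1-\tfrac12af_2+af_3,\nonumber
\end{align}
and the required combinations are
\begin{gather}
af_1=Y_1+Y_3-2Y_2,\qquad af_2=Y_1-Y_3,\qquad af_3=Y_2-f_1,\nonumber\\
aH_W=X_3-X_1,\label{invert}\\
at_mH_U=t(s+1)H_W+r^2(X_1-X_2)/a-(s-u)X_1 .\nonumber
\end{gather}

The Born amplitudes give (\ref{born}). The one-loop amplitudes are linear combinations of scalar integrals with rational coefficients, and (\ref{invert}) is applied to each coefficient separately. For example, in the notation of Ref.~\cite{dd}, the coefficient of $\kappa$ in $f_2$ is
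\begin{equation}
2TB'+\left[\frac1a+\frac{3s+1}{a^2}B_{0m}(s)+\frac2aC_{0mm}(s)+(t-2)D_{m0mm}(t,s)+(s\leftrightarrow u)\right].
\end{equation}
In all five functions $H_i$, we eliminate the box integrals in favor of the infrared-finite combination $aD_{m0mm}(t,s)-C_{m0m}$ and its image under $s\leftrightarrow u$. The remaining infrared-singular terms are then
\begin{equation}
\kappa\,[2B'-(t-2)C_{m0m}]\,H_i^{(0)} .\label{IR}
\end{equation}

The scalar integrals are given in Eq.~(3.3) of Ref.~\cite{dd}. In the annihilation region their argument is $x_t=-e^{-2y}+i0$, and the reflection formula for the dilogarithm brings them to the form
\begin{align}
B'&=-1-\ln m_g,\qquad B_{0m}(s)=-\frac wx\ln w,\qquad C_{0mm}(s)=-\frac cw,\nonumber\\
B_{mm}&=-2\beta y+\{i\pi\beta\},\qquad C_{mmm}=-\frac{2c_0}t-\left\{\frac{2\pi iy}t\right\},\nonumber\\
C_{m0m}&=\frac{g_1-4y\ln m_g}q+\left\{\frac1q\left(2\pi i\ln\frac{m_g}{2v}-\pi^2\right)\right\},\label{scalars}\\
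aD_{m0mm}(t,s)&=C_{m0m}+d-\left\{\frac{2\pi i}q(\ln w-\ell)\right\}.\nonumber
\end{align}

The short-distance amplitude is the contribution of the hard region in the threshold expansion \cite{bs,bcly}, which is a Taylor series in the components of ${\bf p}$. For an on-shell annihilation amplitude at one loop, the soft and ultrasoft regions are scaleless. The potential region, in $4-2\varepsilon$ dimensions, gives $(-{\bf p}^2-i0)^{-1/2-\varepsilon}$ times terms rational in the components of ${\bf p}$. The hard and potential contributions are therefore even and odd, respectively, under a change of sign of the square root $v=\sqrt{{\bf p}^2}$ with the components of ${\bf p}$ and $\ln v^2$ held fixed.

Under this operation $t$ and $w=2E^2-2E\,{\bf p}\cdot\kh$ are unchanged, and so are the rational coefficients in the $f_i$. The functions $y$, $\beta$, $q$, $\Lambda$, and $g_1$ are odd. Thus the terms in braces in (\ref{scalars}) are exactly the odd ones. They include the Coulomb singularity, they are reproduced by the NRQCD matrix elements, and they are to be dropped.

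The remaining divergence is an Abelian soft divergence multiplying the Born amplitude. Its conversion to dimensional regularization \cite{ms}, followed by $\overline{\rm MS}$ subtraction, amounts to $m_g\to\mu$. Then (\ref{IR}) becomes $\kappa S_0H_i^{(0)}$, and the other terms become (\ref{hS})--(\ref{hU}). The symmetry of (\ref{hard}) under $w\leftrightarrow\bar w$ is not manifest in the helicity amplitudes, and it provides a check on the reduction.

\section{Angular Integrals}

The limits $w_\pm=2Ee^{\pm y}$ are the zeros of $\rho$. They satisfy $w_++w_-=w_+w_-=t$, $w_+-w_-=q$, and $\ln w_\pm=\ell\pm y$. We define
\begin{equation}
(A_n,L_n,O_n,\hat O_n,D_n)=\int dw\,w^n\,(1,\ \ln w,\ \omega,\ c,\ d),\qquad M_n=\int dw\,\frac{\ln w}{x^n},
\end{equation}
so that
\begin{equation}
\hat O_n=O_n+c_0A_n,\qquad D_n=\frac4q\,[y(L_n-\ell A_n)+\Lambda A_n].
\end{equation}
The elementary integrals are $\int dw/x=4y$, $\int dw\,\rho=q^3/6$, and
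\begin{gather}
A_{-2}=\beta,\quad A_{-1}=2y,\quad A_0=q,\quad A_1=\tfrac12tq,\quad A_2=\tfrac13t(t-1)q,\nonumber\\
L_{-1}=2y\ell,\qquad L_0=q(\ell-1)+ty,\qquad M_2=q\ell-t_my,\\
L_1=A_1(\ell-\tfrac12)+\tfrac12t(t-2)y,\qquad L_2=A_2(\ell-\tfrac13)+\tfrac13t^2(t-3)y .\nonumber
\end{gather}

For the others, put $x=e^{2\zeta}$ with $-y\le\zeta\le y$. Then $\ln w=\zeta+\ln(2\cosh\zeta)$, which gives
\begin{equation}
M_1=4\Lambda .
\end{equation}
Moreover, $\partial\omega/\partial w=(\ln w)/x$ and $\omega=y^2$ at $x=1$, so that $\omega=y^2+\zeta^2+2\Lambda(\zeta)$, with the end values $2y^2\pm2\Lambda$. Integration by parts with the primitive $(w^{n+1}-1)/(n+1)$, which is divisible by $x$, leads to
\begin{align}
O_{-2}&=2\beta y^2+2\Lambda-2y\ell,\nonumber\\
O_0&=2y^2q+2(t-2)\Lambda-L_0,\nonumber\\
O_1&=y^2tq+(t^2-2t-2)\Lambda-\tfrac12(L_0+L_1),\\
O_2&=2y^2A_2+\tfrac23(t^3-3t^2-2)\Lambda-\tfrac13(L_0+L_1+L_2).\nonumber
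\end{align}
Finally, since $dw/w=(1+\tanh\zeta)\,d\zeta$,
\begin{align}
\Xi=O_{-1}&=\tfrac83y^3+4\int_0^yd\zeta\,\Lambda(\zeta)\tanh\zeta\nonumber\\
&=4y^3+4\ell\Lambda-2S_{1,2}(-e^{2y})+2S_{1,2}(-e^{-2y}),\label{Xi}
\end{align}
where $S_{1,2}(-x)=\frac12\int_0^x dx'\,\ln^2(1+x')/x'$ is the Nielsen polylogarithm.

\begin{table}[h]
\caption{Relative one-loop corrections to the kernels, in units of $C_F\alpha_s/2\pi$, at $\mu=m$. The values at $v=0$ are those of Refs.~\cite{harris,barb,yang}. The last column follows from Eqs.~(\ref{RS}), (\ref{RP0}), (\ref{RP2}), and (\ref{RD}) with $t=5$, $q=\sqrt5$, and $e^y=(1+\sqrt5)/2$. The last row is independent of $\mu$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lrr}
Correction & $v=0$ & $v^2=1/4$\\
\hline
$R(\spect{1}{S}{0})$ & $-2.533$ & $-3.418$\\
$R(\spect{3}{P}{0})$ & $0.134$ & $-1.050$\\
$R_2(\spect{3}{P}{2})$ & $-4.000$ & $-3.893$\\
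$R(\spect{1}{D}{2})$ & $-2.916$ & $-2.955$\\
$R_2(\spect{3}{P}{2})-R(\spect{3}{P}{0})$ & $-4.134$ & $-2.844$
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
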